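\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\fl}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Two-phase free boundaries in convex domains]{Regularity of two-phase free boundaries up to the Neumann boundary of an arbitrary convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the free boundary of a minimizer of the two-phase functional of Alt, Caffarelli, and Friedman up to the Neumann boundary of an arbitrary convex domain in $\R^n$. Outside a closed rectifiable set of finite $(n-3)$-dimensional Minkowski content, it is a bi-H\"older manifold with boundary. It meets the fixed boundary in a rectifiable set of finite $(n-2)$-dimensional Minkowski content, and does so orthogonally at almost every point of that set. The estimates depend on the domain only through a volume ratio. The dimension $n-3$ is attained, and tangent planes can fail to exist even in a $C^1$ convex domain in $\R^3$. The tools include a Weiss formula corrected by the volume ratio, a Bernstein theorem for convex domains, and an entropy estimate for packing numbers.
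\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and convex, with outer unit normal $\nu$, and write $D_r(x)=\Omega\cap B_r(x)$. For a ball $B$, consider the functional of Alt, Caffarelli, and Friedman \cite{ACF},
\[
J[v]=\int_{\Omega\cap B}\left(|\nabla v|^2+Q\,1_{\{v>0\}}\right)dx .
\]
We call $u$ a \emph{minimizer in $B$} if $J[u]\le J[v]$ whenever $v=u$ outside a compact subset of $B$. Nothing is prescribed on $\partial\Omega$, so $u$ satisfies a Neumann condition there. The \emph{free boundary} $F$ is the boundary of $\{u>0\}$ relative to $\overline\Omega\cap B$, and the \emph{contact set} is $\Gamma=F\cap\partial\Omega$.

Earlier work on this problem concerns the Lipschitz bound for $u$. It was proved by Raynor \cite{R} for one phase, by Gemmer, Moon, and Raynor \cite{GMR} in the plane, and by Beck, Jerison, and Raynor \cite{BJR} under a Dini condition on $\partial\Omega$. Hosle \cite{H} recovered the planar bound from an almost-monotonicity formula whose loss depends only on the aperture of the domain. As explained in \cite{BJR}, the Lipschitz bound is the first step toward the regularity of $F$ itself. We carry out that regularity theory here, in every dimension and with no Dini condition. The boundary of $\Omega$ may have dense sets of edges and vertices, so the problem cannot be reduced to the interior theory by reflection.

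\begin{assumption}\label{A}
We have $0\in\overline\Omega$ and $|D_2(0)|\ge\alpha>0$. The coefficient $Q$ is $\Lambda$-Lipschitz, with $\Lambda^{-1}\le Q\le\Lambda$. The function $u$ is a minimizer in $B_2$, with $\int_{D_2}|\nabla u|^2\le\Lambda$.
\end{assumption}

Constants depending only on $n,\alpha,\Lambda$ are called \emph{universal}. For $x\in F$ and $b\ge0$, set
\[
\Omega_{x,r}=\frac{\Omega-x}{r},\qquad u_{x,r}(z)=\frac{u(x+rz)}{r\sqrt{Q(x)}},\qquad U_b(s)=\sqrt{1+b^2}\,s^+-b\,s^- .
\]
The \emph{flatness} $\fl(x,r)$ is the infimum of all $\eps$ for which there are $b\ge 0$ and a unit vector $e$ with
\begin{equation}\label{flat}
|u_{x,r}(z)-U_b(z\cdot e)|\le\eps\ \text{ in }\Omega_{x,r}\cap B_1,\qquad |e\cdot\nu|\le\eps\ \text{ a.e. on }\partial\Omega\cap B_r(x).
\end{equation}
Thus small flatness means that $F$ is close to a hyperplane and nearly orthogonal to $\partial\Omega$. It does not require $\partial\Omega$ to be close to a hyperplane. Let $\Sigma_\eps$ be the complement in $F$ of the set of points $x$ such that $\fl(y,r)\le\eps$ whenever $y\in F$ and $|y-x|+r$ is sufficiently small. This set is relatively closed.

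\begin{theorem}\label{main}
Let $\beta\in(0,1)$ and $0<\eps\le\eps_0(n,\alpha,\Lambda,\beta)$. Under Assumption~\ref{A}, the following hold in $B_1$.
\begin{enumerate}
\item[(a)] $F\setminus\Sigma_\eps$ is an $(n-1)$-manifold with boundary $\Gamma\setminus\Sigma_\eps$. It has charts which, together with their inverses, are H\"older continuous with exponent $\beta$.
\item[(b)] The sets $F$, $\Gamma$, $\Sigma_\eps$ are rectifiable, of dimensions $n-1$, $n-2$, $n-3$. For $r\le1$, their $r$-neighborhoods satisfy
\[
|B_r(F\cap B_1)|\le Cr,\qquad |B_r(\Gamma\cap B_1)|\le Cr^2,\qquad |B_r(\Sigma_\eps\cap B_1)|\le C_\eps r^3,
\]
where $C$ is universal and $C_\eps$ depends also on $\eps$.
\item[(c)] At $\mathcal H^{n-2}$-almost every point of $\Gamma$, both $F$ and $\partial\Omega$ have tangent hyperplanes, and these are orthogonal.
\item[(d)] $\Sigma_\eps$ contains no point $x$ with $\limsup_{r\to0}r^{-1}\sup_{D_r(x)}u^->0$.
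\item[(e)] If $n=2$, then $\Sigma_\eps$ is empty. The free boundary avoids the corners of $\Omega$, is $C^1$ up to $\partial\Omega$, and meets $\partial\Omega$ orthogonally in at most $C$ points.
\end{enumerate}
\end{theorem}

The next result shows that the dimension $n-3$ cannot be lowered, that the charts in (a) cannot be made $C^1$, and that (c) cannot be extended to every point of $\Gamma\setminus\Sigma_\eps$.

\begin{theorem}\label{sharp}
Let $Q=1$.
\begin{enumerate}
\item[(a)] For $n\ge3$ and $0<\delta\le\frac1{16}$, the function $x_1^+$ is a minimizer in every ball for the cone $\Omega=\{x_3>|x_2|,\ x_3>-\delta x_1\}$. For small $\eps$, $\Sigma_\eps$ contains $\{0\}\times\R^{n-3}$.
\item[(b)] There is a convex $C^1$ domain in $\R^3$ such that, for every minimizer, the points of $\Gamma$ at which $F$ has a tangent plane form a meager subset of $\Gamma$.
\end{enumerate}
\end{theorem}

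A \emph{global minimizer} is a pair $(\Omega,u)$ such that $\Omega$ is convex and contains an open cone, $u$ is Lipschitz and is a minimizer with $Q=1$ in every ball, and $0\in F$. We call it \emph{flat} if $\Omega+\R e=\Omega$ and $u=U_b(x\cdot e)$ for some $e$ and $b$. A central ingredient of Theorem~\ref{main} is the following Bernstein theorem.

\begin{theorem}\label{bern}
A global minimizer is flat if it changes sign, or if one of its blow-downs is flat.
\end{theorem}

The proof of Theorem~\ref{main} has three parts. First, the error in the formula of Weiss \cite{W} is bounded by the variation of the volume ratio $r^{-n}|D_r(x)|$, which is finite for every convex domain. Second, flatness at one scale persists at all smaller scales, although both the direction $e$ and the shape of the rescaled domain may change a great deal. This uses Theorem~\ref{bern} and the fact that the dilates of a convex set are nested. Third, the measure bounds follow the strategy of Naber and Valtorta \cite{NV}, which was applied to interior free boundaries by Edelen and Engelstein \cite{EE}. We replace their covering argument by a short entropy estimate.

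The closest earlier result is that of Chan, Zhang, and Zhu \cite{CZZ}. For one-phase minimizers on noncollapsed RCD spaces without boundary, they show that the free boundary is a bi-H\"older manifold outside a set of Hausdorff dimension at most $n-3$. Doubling $\Omega$ places the case $u\ge0$ in their setting, with the points on sharp edges of $\Omega$ counted as singular. Bellati and Wang \cite{BW} give volume estimates for one-phase singular sets in Ricci limit spaces. Whether a one-phase free boundary can pass through the vertex of a cone without boundary was studied in \cite{AC,Al}. For minimal surfaces, see Edelen and Li \cite{EL} on polyhedral domains and Leonardi and Vianello \cite{LV} on vertices of convex sets. We do not treat the manifold setting of \cite{H}.

\section{Review of free boundary regularity theory}

\subsection{Standard facts}
We say that $f$ is \emph{Neumann subharmonic} in an open set $O\subset\R^n$ if $\int_\Omega\nabla f\cdot\nabla\zeta\le0$ for all $0\le\zeta\in C^1_c(O)$. It is \emph{Neumann harmonic} if equality always holds.

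Under Assumption~\ref{A}, each $D_r(x)$ with $x\in\overline\Omega\cap B_2$ and $r\le2$ contains a ball of radius $cr$, and $\partial\Omega$ is locally a Lipschitz graph with universal constants. After bi-Lipschitz flattening and reflection, the De Giorgi--Nash--Moser theory therefore applies up to $\partial\Omega$. A minimizer satisfies $\int|\nabla u|^2\le\int|\nabla v|^2+\Lambda|\{u\ne v\}|$, so it belongs to a De Giorgi class. Hence it is H\"older continuous, with universal local bounds on its oscillation. The Harnack inequality of \cite{DT} gives
\begin{equation}\label{harn}
\sup_{D_r(x)}f\le C\Big(\inf_{D_r(x)}f+r\Big)\qquad\text{if } f=\text{const}\pm u\ge0\text{ in }D_{2r}(x).
\end{equation}
The functions $u^\pm$ are Neumann subharmonic, and $u$ is Neumann harmonic away from $F$; see \cite{ACF,BJR}.

We use two results from the interior theory. If $u$ is Lipschitz, $B_r(x)\subset\Omega$, and \eqref{flat} holds with $\eps$ and $r$ small, then $F\cap B_{r/2}(x)$ is a $C^{1,\gamma}$ graph, with uniform estimates, whose normal is close to $e$ \cite{AC81,DFS}. It is smooth if $Q$ is constant. Also, nonnegative homogeneous global minimizers on $\R^3$ are flat \cite{CJK}.

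\begin{lemma}\label{hopf}
Let $f$ be continuous and Neumann subharmonic near $y\in\partial\Omega$. Let $\varphi\in C^2$ satisfy $\nabla\varphi(y)\cdot\nu>0$ for the outer normal $\nu$ of every supporting hyperplane at $y$. Then $f-\varphi$ does not have a local maximum in $\overline\Omega$ at $y$.
\end{lemma}
\begin{proof}
Near $y$ we have $\partial_\nu\varphi\ge\delta>0$. The function $d=\dist(\cdot,\partial\Omega)$ is concave in $\Omega$ with $|\nabla d|=1$, so $\int_\Omega\nabla d\cdot\nabla\zeta\ge-\int_{\partial\Omega}\zeta$ for $\zeta\ge0$. Put $\tilde\varphi=\varphi+\delta d-Kd^2$, with $K$ large. For $\zeta\ge0$ supported close to $y$,
\[
\int_\Omega\nabla\tilde\varphi\cdot\nabla\zeta\ge\int_{\partial\Omega}(\partial_\nu\varphi-\delta)\zeta+\int_\Omega(2K-\Delta\varphi)\zeta\ge\int_\Omega\zeta .
\]
A local maximum of $f-\varphi$ at $y$ would be one of the strict subsolution $f-\tilde\varphi$. This contradicts the strong maximum principle.
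\end{proof}

\subsection{Growth estimates and compactness}
We need the Lipschitz bound as an input. Since we do not assume the Dini condition of \cite{BJR}, we include a proof by the doubling method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{two}
Let $u_1,u_2$ be continuous on $\overline{D_1}$, with values in $[0,1]$ and $u_1u_2=0$. Suppose each is Neumann harmonic where it is positive. Then $u_1(x)u_2(y)\le C(n)|x-y|^2$ for $x,y\in D_{1/2}$.
\end{lemma}
\begin{proof}
Fix $z\in D_{1/2}$, let $M=33+16n$, and set
\[
\psi(x,y)=M\big(|x-y|-\tfrac12|x-y|^2\big)+16\big(|x-z|^2+|y-z|^2\big),\qquad g=\sqrt{u_1(x)u_2(y)} .
\]
It suffices to prove $g\le\psi$ for $x,y\in\overline{D_{1/4}(z)}$ and then take $x=z$. At a positive maximum of $g-\psi$, we have $x\ne y$, and neither point is on $\partial B_{1/4}(z)$. By convexity and Lemma~\ref{hopf}, neither is on $\partial\Omega$. Let $R$ be the reflection in $(x-y)^\perp$, and let $\mathcal L$ be the sum of the second derivatives in the directions $(e_i,Re_i)$. Since the $u_i$ are harmonic and $\nabla g=\nabla\psi$ at the maximum,
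\[
\mathcal Lg=-\frac{|\nabla_xg-R\nabla_yg|^2}{g}=-\frac{32^2|(x-z)-R(y-z)|^2}{g}\ge-128 .
\]
But $\mathcal L\psi=-4M+64n<-128$, a contradiction.
\end{proof}

Let $h$ be Neumann harmonic. Applying the lemma to $(h-t)^\pm$ with $t=\frac12(h(x)+h(y))$ gives
\begin{equation}\label{grad}
\sup_{D_{r/2}}|\nabla h|\le C(n)\,r^{-1}\operatorname{osc}_{D_r}h .
\end{equation}

\begin{lemma}\label{lip}
Under Assumption~\ref{A}, $|\nabla u|\le C$ in $D_{7/4}$. Moreover, $\sup_{D_r(x)}u\ge cr$ whenever $x\in\overline{\{u>0\}}$ and $B_r(x)\Subset B_2$.
\end{lemma}
\begin{proof}
Let $u(p)=0$ and $M^\pm(r)=\sup_{D_r(p)}u^\pm$. By \eqref{harn}, $M^\pm(r)\le C(M^\mp(2r)+r)$. By Lemma~\ref{two}, $M^\pm(r)M^\mp(2r)\le Cr^2$. Thus $M^\pm(r)\le Cr$, and \eqref{grad}, applied in balls where $u\neq0$, gives the gradient bound.

For the second claim we follow \cite{ACF}. Rescale to $x=0$, $r=1$, and let $s=\sup_{D_1}u$. Let $\zeta$ be the continuous radial function which vanishes in $B_{1/2}$, is harmonic outside, and equals $1$ on $\partial B_1$. By convexity, $\partial_\nu\zeta\ge0$. Comparing $u$ with $\min(u,s\zeta)$ and using the trace inequality,
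\[
\int_{D_{1/2}}\big(|\nabla u^+|^2+Q1_{\{u>0\}}\big)\le Cs\int_{\Omega\cap\partial B_{1/2}}u^+\le Cs\int_{D_{1/2}}\big(|\nabla u^+|+s1_{\{u>0\}}\big).
\]
The left side is positive, so $s\ge c$.
\end{proof}

From now on, Lipschitz functions on $\overline\Omega$ are extended to $\R^n$ with the same Lipschitz constant.

\begin{lemma}\label{comp}
Let convex domains $\Omega_k$ converge locally in Hausdorff distance to a convex domain $\Omega$, and let $Q_k\to1$ uniformly. Let $u_k$ be uniformly Lipschitz minimizers in $B$ converging uniformly to $u$. Then $u$ is a minimizer. Moreover, $\nabla u_k$ and $1_{\{u_k>0\}}$, restricted to $\Omega_k$, converge in $L^2_{\rm loc}(B)$, and limits in $B$ of free boundary points are free boundary points.
\end{lemma}
\begin{proof}
Let $v$ be a competitor for $u$, extended across $\partial\Omega$, with $v=u$ outside $B_R\Subset B$. Let $\zeta$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{R+s}$. Comparing $u_k$ with $v+(1-\zeta)(u_k-u)$ gives $\limsup J_k[u_k]\le J[v]+Cs$, the energies being taken over $B_R$. Both terms of $J$ are lower semicontinuous, so $u$ is a minimizer. The choice $v=u$ shows that each term converges. The last claim follows from nondegeneracy.
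\end{proof}

In particular, rescalings at free boundary points in $B_{3/2}$, with radii tending to zero, subconverge to global minimizers with universal bounds. This remains true if $\Omega$, $Q$ and $u$ vary subject to Assumption~\ref{A}.

\section{Almost-monotonicity of the Weiss functional for convex domains}

\subsection{The monotonicity formula}
For $x\in F$, let $S_r=\Omega\cap\partial B_r(x)$ and
\[
\theta(x,r)=\frac{|D_r(x)|}{r^n},\qquad W(x,r)=\frac1{r^n}\int_{D_r(x)}\big(|\nabla u|^2+Q(x)1_{\{u>0\}}\big)-\frac1{r^{n+1}}\int_{S_r}u^2 .
\]
The divergence theorem gives, for almost every $r$,
\begin{equation}\label{theta}
-r^{n+1}\partial_r\theta=n|D_r(x)|-r\mathcal H^{n-1}(S_r)=\int_{\partial\Omega\cap B_r(x)}(z-x)\cdot\nu\ \ge0 .
\end{equation}

\begin{proposition}\label{mono}
Let $u$ be an $L$-Lipschitz minimizer near $\overline{B_R(x)}$, with $x\in F$. There is $C_0=C_0(n,L,\Lambda)$ such that $\Theta=W-C_0\theta+C_0r$ satisfies, for $r<R$,
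\begin{equation}\label{monoeq}
\Theta(x,R)-\Theta(x,r)\ge\int_{D_R(x)\setminus D_r(x)}\frac{|(z-x)\cdot\nabla u-u|^2}{|z-x|^{n+2}}\,dz+\theta(x,r)-\theta(x,R).
\end{equation}
If $Q$ is constant, the term $C_0r$ may be omitted.
\end{proposition}
\begin{proof}
Take $x=0$, and let $E(r)$ be the first integral in $W$. Compare $u$ in $D_r$ with $\frac{|z|}ru(\frac{rz}{|z|})$, which is $2L$-Lipschitz. By convexity, the cone over $S_r$ lies in $D_r$. By \eqref{theta}, the rest of $D_r$ has volume $-r^{n+1}\theta'/n$. Hence
\[
E\le\frac rn\Big(E'-\int_{S_r}\Big(u_r^2-\frac{u^2}{r^2}\Big)\Big)-Cr^{n+1}\theta'+Cr^{n+1},
\]
where the last term comes from freezing $Q$. The boundary term in $W$ is $H(r)=\int_{S_r/r}(u(r\omega)/r)^2d\omega$. The sets $S_r/r$ decrease as $r$ increases. Therefore, in the sense of distributions,
\[
H'\le\frac2{r^n}\int_{S_r}\frac ur\Big(u_r-\frac ur\Big).
\]
Subtracting, $W'\ge r^{-n}\int_{S_r}(u_r-u/r)^2+C\theta'-C$.
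\end{proof}

Since $\Theta$ is bounded, every blow-up is homogeneous of degree one on the tangent cone of $\Omega$. Likewise, every blow-down of a global minimizer is homogeneous on the asymptotic cone. For a homogeneous minimizer, integration by parts gives $W=|\{u>0\}\cap D_1|$. Thus all blow-downs of a given global minimizer have positive phases of the same volume.

\subsection{Homogeneous minimizers}
The use of the contraction theorem in the next lemma is due to Beck and Jerison \cite{BJ}, whose equality case for the Friedland--Hayman inequality covers sign-changing functions.

\begin{lemma}\label{half}
Let $\C$ be an open convex cone. Let $u$ be Lipschitz, homogeneous of degree one, and Neumann harmonic where $u\ne0$. Every component $O$ of $\C\cap\{u\ne0\}$ occupies at least half the volume of $\C\cap B_1$. If it occupies exactly half, then for some $e$ we have $\C+\R e=\C$, $O=\C\cap\{x\cdot e>0\}$, and $u=c\,x\cdot e$ on $O$.
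\end{lemma}
\begin{proof}
Let $\gamma$ be the standard Gaussian measure, $\gamma_\C$ its normalized restriction to $\C$, and $f=|u|1_O$. Testing the equation with $fe^{-|x|^2/2}$ gives $\int|\nabla f|^2d\gamma_\C=\int f^2d\gamma_\C$. By Caffarelli's theorem \cite{Ca}, some $1$-Lipschitz map $T$ pushes $\gamma$ to $\gamma_\C$. Then $g=f\circ T$ satisfies $|\nabla g|\le|\nabla f|\circ T$, so $\int|\nabla g|^2d\gamma\le\int g^2d\gamma$.

The Gaussian Faber--Krahn inequality \cite{Eh,CK} states that the reverse inequality holds if $\gamma(g>0)\le\frac12$, with equality only for the positive part of a linear function. So if $\gamma_\C(O)\le\frac12$, then $\gamma_\C(O)=\frac12$ and $|\nabla f|$ is constant on $O$. A harmonic function whose gradient has constant length is affine. Hence $f=c\,x\cdot e$ on $O$, and $O=\C\cap\{x\cdot e>0\}$.

The Neumann condition now gives $\partial_e1_\C=0$ in $\{x\cdot e>0\}$, so $O$ is a half-cylinder. By convexity, $\C$ lies in the full cylinder. The two have the same Gaussian measure, so they coincide.
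\end{proof}

\begin{proposition}\label{cones}
Let $(\C,u)$ be a homogeneous global minimizer. Then $\{u>0\}$ is connected. The pair is flat in each of the following cases:
\begin{enumerate}
\item[(i)] $\{u>0\}$ occupies half the volume of $\C\cap B_1$;
\item[(ii)] $u$ changes sign;
\item[(iii)] $\C$ and $u$ are invariant under translation by a subspace of dimension $n-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $u>0$ almost everywhere, then $u$ minimizes the Dirichlet energy, and $u(0)=0$ contradicts the Harnack inequality. Lemma~\ref{half} therefore gives connectedness. In cases (i) and (ii) it also gives $\C+\R e=\C$ and $u=a(x\cdot e)^+-b(x\cdot e)^-$. Interior domain variations give $a^2-b^2=1$.

In case (iii), the usual cutoff argument reduces us to $n=2$, and we may assume $u\ge0$. A planar harmonic function of degree one is linear, so after a rotation $u=x_1^+$, and $\C$ meets $\{x_1<0\}$. By the Neumann condition, either $\C=\R^2$ or, after a reflection, $\C=\{0<\arg x<\omega\}$ with $\pi/2<\omega\le\pi$.

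In the latter case, take a compactly supported $\zeta\ge 0$ with $\zeta=1$ on $B_1$, and let $v=(x_1+\zeta)^+$. On $\mathbb H=\{x_2>0\}$, the energy of $v$ exceeds that of $u$ by $\int_{\mathbb H\cap\{v>0\}}|\nabla\zeta|^2$. On $\mathbb H\setminus\C$, the energy of $u$ vanishes and that of $v$ is at least $(\pi-\omega)/2$. Minimality gives $(\pi-\omega)/2\le\int|\nabla\zeta|^2$. In the plane the right side can be made arbitrarily small, so $\omega=\pi$.
\end{proof}

\section{Propagation of flatness}

\subsection{Improvement of flatness in cylinders}
We first show that the Neumann condition holds in the viscosity sense at contact points.

\begin{lemma}\label{touch}
Let $(\Omega,u)$ be a global minimizer with $\Omega+\R e_1=\Omega$, and let $y\in F$. Let $\varphi\in C^1$ satisfy $\varphi(y)=0$ and $\partial_1\varphi(y)>0$. Put $\hat u=a'\varphi^+-b'\varphi^-$, where $a'>0$ and $b'\ge0$.
\begin{enumerate}
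\item[(i)] If $u\le\hat u$ near $y$, and $\nabla\varphi(y)\cdot\nu>0$ for every outer normal at $y$, then $y\in\Omega$ and $(a'^2-b'^2)|\nabla\varphi(y)|^2\ge1$.
\item[(ii)] The same statement holds with these three inequalities reversed.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\C,u_0)$ be a blow-up at $y$. Put $f=u_0^+$, $\ell=\nabla\varphi(y)\cdot x$, and $G=e^{-|x|^2/2}$. Let $\mu\ge0$ be the Neumann Laplacian of $f$, a measure on $\overline\C\cap\{f=0\}$. We integrate $\int_\C(\nabla f\cdot\nabla\ell^+-f\ell^+)G$ by parts in two ways. By homogeneity,
\[
-\int\ell^+G\,d\mu=\int_{\partial\C\cap\{\ell>0\}}fG\,\partial_\nu\ell-|\nabla\ell|\int_{\C\cap\{\ell=0\}}fG .
\]
In case (i), $f=0$ on $\{\ell\le0\}$. The right side is then nonnegative, so both sides vanish, and the Harnack inequality gives $f>0$ on $\overline\C\cap\{\ell>0\}$. In case (ii), this positivity holds by hypothesis, so the left side vanishes, and both terms on the right are nonpositive.

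In either case, each term on the right is zero. If $y\in\partial\Omega$, then $e_1\in\partial\C\cap\{\ell>0\}$, and the first term cannot vanish. So $\C=\R^n$, and $\{\ell>0\}$ is a component of $\{u_0>0\}$. By Proposition~\ref{cones}, $u_0$ is flat. Comparing its slopes with those of $a'\ell^+-b'\ell^-$ finishes the proof.
\end{proof}

The following is an improvement of flatness in the spirit of De Silva \cite{DS}. For a convex cone $\C$, let $V(\C)$ be the largest subspace whose translations preserve $\C$.

\begin{proposition}\label{improve}
Let $\C$ be an open convex cone, and let $I$ be either $\{0\}$ or a compact interval in $(0,\infty)$. There is $\kappa\in(0,1)$ with the following property. Let $(\Omega_k,u_k)$ be global minimizers with $\Omega_k\supset\C$ and $\Omega_k\to\C$. Suppose that
\begin{equation}\label{trap}
U_{b_k}(x\cdot e_k-\eps_k)\le u_k\le U_{b_k}(x\cdot e_k+\eps_k)\quad\text{in }\Omega_k\cap B_1,
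\end{equation}
where $e_k\in V(\C)$ are unit vectors, $b_k\in I$, and $0<\eps_k\to0$. Then for large $k$, \eqref{trap} holds in $\Omega_k\cap B_\kappa$ with $\kappa\eps_k/2$ in place of $\eps_k$, a new direction in $V(\C)$, and a new slope $b_k(1+O(\eps_k))$.
\end{proposition}
\begin{proof}
It suffices to prove the conclusion along a subsequence, with $\kappa$ depending only on $\C$ and $I$. Since $\Omega_k\supset\C$, each $\Omega_k$ is invariant under $V=V(\C)$. After a rotation of $V$, the direction in \eqref{trap} is the first coordinate direction. Write $x=(x_1,x')$, and drop the index $k$ from $\eps$ and $b$.

Let $a=\sqrt{1+b^2}$, and let $\sigma(s)$ equal $a^2$ for $s>0$ and $b^2$ for $s\le0$. If $b>0$, set $\rho=U_b^{-1}(u_k)$ and $A_k=\overline{\Omega_k}$. If $b=0$, set $\rho=u_k$ and $A_k=\overline{\{u_k>0\}}$. Then $w_k=(\rho-x_1)/\eps$ satisfies $|w_k|\le1$ on $A_k\cap B_1$, and $w_k(0)=0$.

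\textit{Step 1: the linearized equation.} For any $v=U_b(\tilde\rho)$,
\[
|\nabla v|^2+1_{\{v>0\}}=\sigma(\tilde\rho)|\nabla(\tilde\rho-x_1)|^2+2\partial_1(av^+-bv^-)-b^2 .
\]
On a cylinder, the last two terms have the same integral for all competitors. Take $\tilde\rho=\min(\rho,x_1+\eps\zeta)$, where $\zeta=-2$ on $B_{1/2}$ and $\zeta=1$ near $\partial B_1$. Minimality gives
\[
\int_{\Omega_k\cap B_{1/2}}\sigma(\rho)|\nabla w_k|^2\le C .
\]
Domain variations in the $x_1$ direction preserve $\Omega_k$. Hence, for $\zeta\in C^\infty_c(B_{1/2})$,
\[
0=\int_{\Omega_k}\sigma(\rho)\big(2\,\partial_1\rho\,\nabla\rho\cdot\nabla\zeta-(|\nabla\rho|^2+1)\partial_1\zeta\big)=2\eps\int_{\Omega_k}\sigma(\rho)\nabla w_k\cdot\nabla\zeta+O(\eps^2).
\]
Pass to a subsequence along which $b$ converges. By \eqref{grad}, we may also assume that $w_k\to w$ locally uniformly away from $\{x_1=0\}$. The limit belongs to $H^1(\C\cap B_{1/2})$ if $b>0$, and to $H^1$ of the half $\{x_1>0\}$ if $b=0$. In both cases $\int_\C\sigma(x_1)\nabla w\cdot\nabla\zeta=0$.

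\textit{Step 2: expansion of $w$.} Let $h$ be Neumann harmonic in $\C\cap B_{1/2}$, and expand it in Neumann eigenfunctions of $\C\cap S^{n-1}$. By \eqref{grad}, no term has degree in $(0,1)$. A term of degree one changes sign, so by Lemma~\ref{half} it equals $p\cdot x$ with $p\in V$. The spectrum is discrete, and therefore
\[
|h-h(0)-p\cdot x|\le C|x|^{1+\tau}\sup|h|\quad\text{in }\C\cap B_{1/4},
\]
where $C$ and $\tau>0$ depend only on $\C$.

The function $a^2w(x_1,x')+b^2w(-x_1,x')$, extended evenly from $\{x_1>0\}$, is Neumann harmonic. If $b>0$, so is $w(x_1,x')-w(-x_1,x')$. Thus $w$ is continuous up to $\{x_1=0\}$, and
\begin{equation}\label{expand}
w=w(0)+p\cdot x+q\,\frac{x_1}{\sigma(x_1)}+O(|x|^{1+\tau}).
\end{equation}
Here $p\in V$, $p_1=0$, and $q=0$ if $b=0$. The bounds depend only on $\C$ and $I$.

\textit{Step 3: uniform convergence near $\{x_1=0\}$.} Let $z\in\C\cap B_{1/4}$ with $z_1=0$, and let $\delta>0$. Choose $s$, independently of $z$, so that $|w-w(z)|\le\delta$ in $B_{3s}(z)$. Then choose $t<s$ with $t+3nt^2/s^2<\delta$. Put
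\[
\psi=w(z)+2\delta+3s^{-2}\big(|x'-z'|^2-nx_1^2\big),\qquad Z=\{|x_1|\le t,\ |x'-z'|\le s\}.
\]
For large $k$, $w_k+|\rho|-\psi$ is negative on $A_k\cap\partial Z$. Suppose it has a positive maximum $m$ on $A_k\cap Z$, attained at $y$. Then
\[
\rho+\eps|\rho|\le\varphi:=x_1+\eps(\psi+m)\quad\text{on }A_k\cap Z,
\]
with equality at $y$. We have $\Delta\varphi<0$, and $\partial_\nu\varphi>0$ because $z\in\Omega_k$.

If $y\notin F(u_k)$, the left side is Neumann harmonic near $y$. This contradicts the maximum principle or Lemma~\ref{hopf}. If $y\in F(u_k)$, then $|y_1|\le\eps$, so $|\nabla\varphi(y)|^2=1+O(\eps^2)$. Lemma~\ref{touch}(i) gives
\[
1\le\Big(\frac{a^2}{(1+\eps)^2}-\frac{b^2}{(1-\eps)^2}\Big)(1+O(\eps^2))=1-2\eps(a^2+b^2)+O(\eps^2),
\]
which is false for large $k$. So $w_k\le\psi$ on $A_k\cap Z$.

The lower bound is symmetric and uses Lemma~\ref{touch}(ii). When $b=0$, one must first extend the inequality $(1-\eps)u_k\ge\varphi$ from $A_k$ to all of $\overline{\Omega_k}\cap Z$. It implies that $\{\varphi>0\}$ misses $F(u_k)$. Moving in the positive $x_1$ direction then shows that $u_k>0$ on this set, as required.

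Letting $z$ vary and $\delta\to0$, we find that $w_k(x_k)\to w(x)$ whenever $x_k\in A_k$ and $x_k\to x\in B_{1/4}$. In particular, $w(0)=0$.

\textit{Step 4: conclusion.} Let $\tilde e$ be the unit vector in the direction of $\nabla(x_1+\eps p\cdot x)$, and let $\tilde b^2=b^2+2\eps q$. Define $\tilde\rho$ in the same way as $\rho$, using $\tilde b$. On $A_k\cap B_1$ we have $\tilde\rho=\rho-\eps qx_1/\sigma(x_1)+O(\eps^2)$, the middle term being absent if $b=0$. By \eqref{expand} and Step 3,
\[
|\tilde\rho-x\cdot\tilde e|\le C\eps\kappa^{1+\tau}+o(\eps)\le\kappa\eps/2\quad\text{on }A_k\cap B_{2\kappa},
\]
provided $\kappa$ is small and $k$ is large. When $b=0$, the lower bound extends off $A_k$ as in Step 3.
\end{proof}

\subsection{The Bernstein theorem}
\begin{proof}[Proof of Theorem~\ref{bern}]
Let $\C$ be the asymptotic cone, so that $\Omega/R\supset\C$ and $\Omega/R\to\C$. If $u$ changes sign, Lemma~\ref{two} gives $\sup_{D_R}u^-\ge cR$ for large $R$. By Proposition~\ref{cones}(ii), all blow-downs are then flat. Their slopes $b$ lie in the interior of some compact interval $I\subset(0,\infty)$. If $u\ge0$ and one blow-down is flat, then all are, by Proposition~\ref{cones}(i) and the remark after Proposition~\ref{mono}. In this case take $I=\{0\}$.

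Let $\eps(R)$ be the least $\eps$ for which $u_{0,R}$ satisfies \eqref{trap} with some direction in $V(\C)$ and some $b\in I$. By uniform convergence and nondegeneracy, $\eps(R)\to0$ as $R\to\infty$. Proposition~\ref{improve} gives $\eps(\kappa R)\le\eps(R)/2$ for all large $R$. For such $R$,
\[
\eps(R)\le2^{-j}\eps(\kappa^{-j}R)\to0\qquad\text{as }j\to\infty .
\]
Thus $u=U_b(x\cdot e)$ with $e\in V(\C)$. Since $\Omega\supset\C$, we also have $\Omega+\R e=\Omega$.
\end{proof}

\subsection{Flatness at all smaller scales}
Under the convergence of Lemma~\ref{comp}, normals to $\Omega_k$ accumulate only at normals to $\Omega$. Hence $\fl$ is lower semicontinuous, and it tends to zero at each fixed scale if the limit is flat. The definition and Lemma~\ref{lip} also give
\begin{equation}\label{scale}
\fl(x,s)\le\frac rs\,\fl(x,r)\quad(s\le r),\qquad \fl(y,r/2)\le C(\fl(x,r)+r)\quad(y\in F\cap B_{r/2}(x)).
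\end{equation}

\begin{proposition}\label{epsreg}
For every $\eps>0$ there is $\delta=\delta(n,\alpha,\Lambda,\eps)>0$ such that the following holds under Assumption~\ref{A}. If $x\in F\cap\overline{B_1}$ and $\fl(x,r)+r\le\delta$, then $\fl(y,s)\le\eps$ for all $y\in F\cap B_{r/2}(x)$ and $s\le r/2$. In particular, $x\notin\Sigma_\eps$.
\end{proposition}
\begin{proof}
Suppose not. By \eqref{scale}, there are minimizers, free boundary points $y_k$, and radii $r_k\to0$ such that the functions $\fl_k=\fl(y_k,\cdot)$ satisfy $\fl_k(r_k)\to0$ and $\sup_{(0,r_k]}\fl_k>\eps$. For each integer $j>1/\eps$, set
\[
s_k^j=\sup\{s\le r_k:\fl_k(s)>1/j\}.
\]
By \eqref{scale}, $r_k/s^j_k\to\infty$ and $\fl_k(2s_k^j)\ge1/(2j)$. Along a diagonal subsequence, the rescalings at $(y_k,s_k^j)$ converge for every $j$ to a global minimizer $(\Omega^j,u^j)$. It is not flat, but it has flatness at most $1/j$ at the origin at all scales larger than $1$.

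Let $(\C^j,v^j)$ be a blow-down of $(\Omega^j,u^j)$. It has flatness at most $1/j$. By Theorem~\ref{bern} it is not flat, so $v^j\ge0$ by Proposition~\ref{cones}.

Since $s_k^{j+1}\ge s_k^j$, convexity gives $\Omega^{j+1}\subset\Omega^j$, and hence $\C^{j+1}\subset\C^j$. The volume ratios are bounded below, so these cones decrease to a cone with nonempty interior $\C$. Along a subsequence, $v^j$ converges to a homogeneous minimizer on $\C$ of flatness zero, that is, to $(x\cdot e)^+$ with $e\in V(\C)$.

Let $\eps_j$ be the least number for which $v^j$ satisfies \eqref{trap} with $b=0$ and some direction in $V(\C)$. Then $\eps_j\to0$. Since $\C^j\supset\C$ is invariant under $V(\C)$ and $v^j$ is not flat, $\eps_j>0$. Proposition~\ref{improve} and the homogeneity of $v^j$ now give $\eps_j\le\eps_j/2$, a contradiction.
\end{proof}

Consequently, a point of $F\cap B_1$ lies outside every $\Sigma_\eps$ if and only if one of its blow-ups is flat. In that case all of its blow-ups are flat.

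\section{Applications to the structure of the free boundary}

\subsection{A packing estimate}
\begin{proposition}\label{pack}
Let $S\subset\overline{B_1}$ be compact, and let $0\le k<n$ be an integer. Let $(\mu_y)_{y\in S}$ be a Borel family of measures on $(0,\infty)$, each of mass at most $M$. Suppose that for every $x\in S$ and $r\le1$ there is an affine $k$-plane $L_{x,r}$ with
\begin{equation}\label{plane}
\dist(y,L_{x,r})^2\le r^{-n}\int_{(0,\,2r+2|y-x|]}s^{n+2}\,d\mu_y(s)\qquad\text{for all }y\in S .
\end{equation}
Then, for $\rho\le1$, every $\rho$-separated subset of $S$ has at most $Ce^{CM}\rho^{-k}$ points, where $C=C(n)$. Moreover, $S$ is $k$-rectifiable.
\end{proposition}
\begin{proof}
Let $Y$ be uniformly distributed on a $\rho$-separated set $P\subset S$ with $N$ points. Let $Z,Z'$ be independent standard Gaussian vectors, independent of $Y$. Put $X_t=Y+\sqrt tZ$ and
\[
m(t)=t^{-1}\,\E\big|Y-\E[Y|X_t]\big|^2 .
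\]
Estimating $Y$ by $X_t$, or by $0$, shows that $m(t)\le\min(n,1/t)$. Let $h$ denote differential entropy. De Bruijn's identity, in the form of \cite{GSV}, states that
\[
h(X_{\rho^2})-h(\rho Z)=\frac12\int_{\rho^2}^\infty m(t)\,\frac{dt}t .
\]
By separation, the density of $X_{\rho^2}$ is at most $C\rho^{-n}/N$. So the left side is at least $\log N-C$, and
\begin{equation}\label{logN}
\log N\le k\log\frac1\rho+\frac A2+C,\qquad A:=\int_{\rho^2}^1(m(t)-k)\,\frac{dt}t .
\end{equation}

To bound $A$, let $X=Y+\sqrt{2t}Z$ and $X'=Y+\sqrt{2t}Z'$. The law of $Y$ given $(X,X')$ depends only on $(X+X')/2$, which is $Y$ plus Gaussian noise of variance $t$. Hence $t\,m(t)\le\E|Y-\hat Y|^2$ for every function $\hat Y$ of $(X,X')$.

Let $x$ be a point of $P$ nearest to $X$, and let $L=L_{x,\sqrt t}$. Take $\hat Y$ to be the orthogonal projection onto $L$ of $\frac12(\E[Y|X]+X')$. Since $Z'$ is independent of $(Y,X)$, and hence of $L$,
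\[
t\,m(t)\le\E\dist(Y,L)^2+\tfrac14\big(2t\,m(2t)+2tk\big).
\]
That is,
\begin{equation}\label{rec}
m(t)-k\le\tfrac12(m(2t)-k)+t^{-1}\,\E\dist(Y,L)^2 .
\end{equation}
We have $|Y-x|\le2|Y-X|\le3\sqrt t|Z|$. By \eqref{plane} and Tonelli's theorem, the integral of the last term in \eqref{rec} against $dt/t$ over $(0,1)$ is at most
\[
\E\int d\mu_Y(s)\int_{\{\sqrt t\ge s/(2+6|Z|)\}}\Big(\frac s{\sqrt t}\Big)^{n+2}\frac{dt}t\le M\,\E(2+6|Z|)^{n+2}.
\]
Integrating \eqref{rec} gives $A\le A/2+C+CM$. With \eqref{logN}, this proves the packing bound.

The hypothesis is scale invariant and passes to subsets. Therefore $\omega=\mathcal H^k|_S$ satisfies $\omega(B_r(x))\le C(n,M)r^k$. Set $\beta(x,r)^2=\inf_Lr^{-k-2}\int_{B_r(x)}\dist(y,L)^2d\omega(y)$. By \eqref{plane},
\[
\int\!\!\int_0^1\beta(x,r)^2\,\frac{dr}r\,d\omega(x)\le C\int\!\!\int_0^1\!\int_{(0,4r]}\Big(\frac sr\Big)^{n+2}d\mu_y(s)\,\frac{dr}r\,d\omega(y)<\infty .
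\]
By the theorem of Azzam and Tolsa \cite{AT}, a set of finite $\mathcal H^k$ measure on which $\int_0^1\beta^2\,dr/r$ is finite almost everywhere is $k$-rectifiable.
\end{proof}

\subsection{Measure estimates}
\begin{proof}[Proof of Theorem~\ref{main}(b)--(d)]
Part (d) follows from Propositions~\ref{cones}(ii) and~\ref{epsreg}. In the same way, Proposition~\ref{cones}(iii) shows that $\Sigma_\eps$ is empty if $n=2$.

For (b), let $S^{n-1},S^{n-2},S^{n-3}$ denote the intersections of $F,\Gamma,\Sigma_\eps$ with $\overline{B_1}$. For $x\in S^k$, consider the nonnegative quadratic polynomial
\[
q(y)=r^{-n}\int_{D_r(x)}|(z-y)\cdot\nabla u-u|^2\,dz+r^{1-n}\int_{\partial\Omega\cap B_r(x)}|(z-y)\cdot\nu|^2 .
\]

\textbf{Claim.} There are $c,r_0>0$ such that, for $r\le r_0$, the quadratic part of $q$ has at most $k$ eigenvalues below $c$. These constants are universal, except that they depend on $\eps$ when $k=n-3$.

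Suppose not. Then a sequence of rescalings converges to a global minimizer for which $\partial_vu=0$ and $\partial_v1_\Omega=0$ in $B_1$, for all $v$ in a subspace $T$ of dimension $k+1$. Here we use that convex sets have uniformly bounded perimeter in $B_1$. A blow-up of this limit at $0$ is invariant under $T$. By Proposition~\ref{cones}(iii) it is flat, with direction $e\perp T$. This is impossible if $k=n-1$. If $k=n-2$, it forces the cone to be $\R^n$, although $0$ is a boundary point. If $k=n-3$, a diagonal sequence of rescalings has flatness tending to zero, which contradicts Proposition~\ref{epsreg}. The claim follows.

Let $L_{x,r}$ be the plane through a minimum point of $q$ spanned by the first $k$ eigenvectors. Then $c\dist(y,L_{x,r})^2\le q(y)$ for every $y$. Now let $y\in F$ and $R=r+|y-x|\le3r_0$, where $r_0\le 1/24$. Since $0\le(z-y)\cdot\nu\le R$ on $\partial\Omega\cap B_R(y)$, \eqref{theta} gives
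\[
\int_{\partial\Omega\cap B_R(y)}|(z-y)\cdot\nu|^2\le CR^{n+1}\big(\theta(y,R)-\theta(y,2R)\big).
\]
Together with \eqref{monoeq}, this yields
\[
q(y)\le Cr^{-n}\int_{(0,2R]}s^{n+2}\,d\Theta(y,s).
\]
The measures $d\Theta(y,\cdot)$ on $(0,6r_0]$ have universally bounded mass. So Proposition~\ref{pack} applies, after rescaling, to the part of $S^k$ in any closed ball of radius $r_0$. This proves (b).

For (c), almost every $x\in\Gamma$ lies outside $\bigcup_j\Sigma_{1/j}$ and has an approximate tangent $(n-2)$-plane $T$. Every blow-up at such a point is flat, and $T\subset\partial\C\cap e^\perp$, where $\C$ is the tangent cone of $\Omega$. So $\C$ is a half-space bounded by $T\oplus\R e$. This determines $e$ up to sign, and $e^\perp$ is the tangent hyperplane of $F$.
\end{proof}

\subsection{Parametrization}
\begin{proof}[Proof of Theorem~\ref{main}(a) and (e)]
At interior points, (a) follows from the interior theory. Near $x_0\in\Gamma\setminus\Sigma_\eps$ we adapt the construction of Reifenberg \cite{Re}. Everything below takes place in a small neighborhood of $x_0$. Choose coordinates in which $\overline\Omega=\{\varrho\ge0\}$, where $\varrho=x_n-f(x_1,\dots,x_{n-1})$ has a universal Lipschitz constant.

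For $y\in F$ and small $r$, let $e(y,r)$ be a direction for which \eqref{flat} holds. By Lemma~\ref{lip}, in $D_{r/2}(y)$ we have $u>0$ where $(z-y)\cdot e>C\eps r$, and $u\le0$ where $(z-y)\cdot e<-C\eps r$. The positive phase contains a ball of radius $cr$ on which $u\ge cr$. Hence the directions for overlapping balls of comparable size differ by at most $C\eps$.

Fix a small $\lambda$, assume $\eps\le\lambda^2$, and let $r_j=\lambda^jr_0$, with $r_0$ small. Take an $r_j$-net $\{y_i\}$ in $F$. Glue the functions $(z-y_i)\cdot e(y_i,100r_j)$ by a partition of unity at scale $r_j$ on the $8r_j$-neighborhood of $F$. The zero set $M_j$ of the resulting function is smooth, with curvature at most $C\eps/r_j$ and normal within $C\eps$ of the nearby directions. Since $\Omega$ satisfies a uniform interior cone condition, $F_j=M_j\cap\overline\Omega$ is within Hausdorff distance $C\eps r_j$ of $F$.

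We construct homeomorphisms $F_j\to F_{j+1}$. Let $\phi_j$ be the inverse of the nearest point projection from $M_{j+1}$ to $M_j$. It is defined within distance $3r_{j+1}$ of $F$. It moves points by at most $C\lambda r_{j+1}$, and its differential is within $C\lambda$ of the identity.

This map must be corrected near $\partial\Omega$. Let $X$ be the tangential part of $e_n$ along $M_j$. By the second condition in \eqref{flat}, both $\varrho$ and $\varrho\circ\phi_j$ increase along the flow of $X$ at rate $1+O(\lambda)$ in the collar $\{|\varrho|<r_{j+1}\}$. The same is true of
\[
\tilde\varrho=\chi\,\varrho\circ\phi_j+(1-\chi)\varrho ,
\]
where $\chi$ is a cutoff in $\varrho/r_{j+1}$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let $\psi_j(z)$ be the point on the flow line through $z$ at which $\tilde\varrho$ takes the value $\varrho(z)$, and let $\psi_j$ be the identity outside the collar. Then $\phi_j\circ\psi_j$ maps $F_j$ onto $F_{j+1}$ and preserves $\partial\Omega$. It moves points by at most $C\lambda r_{j+1}\le r_{j+1}$. It is $C_1$-bi-Lipschitz, with $C_1$ independent of $\lambda$.

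The compositions of these maps converge uniformly to a map $H$ from $F_0$ onto a neighborhood of $x_0$ in $F$. For every $j$,
\[
C_1^{-j}|z-z'|-4r_{j+1}\le|H(z)-H(z')|\le C_1^j|z-z'|+4r_{j+1}.
\]
Optimizing in $j$ shows that $H$ is bi-H\"older, with exponents tending to $1$ as $\lambda\to0$. The flow of $X$ shows that $F_j\cap\partial\Omega\to\Gamma$, so $H$ maps $F_0\cap\partial\Omega$ onto $\Gamma$ near $x_0$. Since $F_0$ is a Lipschitz domain in $M_0$, this proves (a).

Finally, let $n=2$. By (b), $\Gamma\cap B_1$ has at most $C$ points, and (c) holds at each such point $x$. As $y\to x$ along $F$, we therefore have $\dist(y,\partial\Omega)/|y-x|\to1$. The interior theory at scale $|y-x|/2$ shows that the normal line at $y$ converges to that at $x$. This proves (e).
\end{proof}

\section{Sharpness of the regularity theorem}

\subsection{A free boundary through a vertex}
\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
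By Fubini's theorem we may take $n=3$. The cone contains no line, so the flatness at $0$ is a positive constant. It remains to prove that $u=x_1^+$ is a minimizer, which we do by a calibration.

Let $p=(-1,0,-1)$ and
\[
\varphi_\lambda(x)=x_1+\frac{\lambda^2}{2|x-\lambda p|},\qquad\lambda>0 .
\]
On $\overline\Omega$ we have $|x-\lambda p|\ge\lambda$. So these functions are harmonic and increase with $\lambda$, and their graphs foliate $\{s>x_1\}$. For $s\ge0$, set $\xi(x,s)=\nabla\varphi_\lambda(x)$ if $s=\varphi_\lambda(x)$, and $\xi=e_1$ if $s\le x_1$. This field is bounded, and locally Lipschitz for $x\neq0$ with $|\nabla\xi|\le C/|x|$. Harmonicity of the leaves gives $2\dv_x\xi+\partial_s|\xi|^2=0$.

We check two inequalities. By scaling, take $\lambda=1$, and put $R=|x-p|\ge1$. Where $\varphi_1=0$, we have $x_1\ge-\frac12$, so
\[
|\xi|^2=1-\frac{x_1+1}{R^3}+\frac1{4R^4}\le1 .
\]
On $\partial\Omega$, we have $\xi\cdot\nu=\nu_1+p\cdot\nu/(2R^3)$. This is positive on the faces $x_3=\pm x_2$. On the third face, $\varphi_1\ge0$ forces $-\frac12\le x_1\le0$ and $R\le2$. There $\xi\cdot\nu$ is a positive multiple of $-\delta+(1+\delta)/(2R^3)\ge0$. Thus $|\xi(x,0)|\le1$, and $\xi\cdot\nu\ge0$ for $s>u$. Also $\xi\cdot\nu=0$ for $0\le s<u$.

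Let $G(x,s)=2\int_0^s\xi(x,s')\,ds'$. It suffices to consider competitors $v\ge0$. For these,
\begin{align*}
|\nabla v|^2+1_{\{v>0\}}&\ge\big(2\xi(x,v)\cdot\nabla v-|\xi(x,v)|^2+1\big)1_{\{v>0\}}\\
&=\dv[G(x,v)]+\big(1-|\xi(x,0)|^2\big)1_{\{v>0\}}\ \ge\ \dv[G(x,v)],
\end{align*}
with equality throughout when $v=u$. Hence
\[
J[v]-J[u]\ge2\int_{\partial\Omega}\int_u^v\xi\cdot\nu\,ds\ge0.\qedhere
\]
\end{proof}

\subsection{Contact points without a tangent plane}
The mechanism is that an edge, however weak, forces a free boundary that crosses it to turn until the two are orthogonal.

\begin{lemma}\label{wedge}
There is an absolute constant $\eps_1>0$ with the following property. Let $\C\subset\R^3$ be a wedge with edge $\R e_1$ and opening in $[3,\pi)$. No homogeneous global minimizer on $\C$ satisfies \eqref{flat} at the origin with $\eps=\eps_1$ and $0.6\le e\cdot e_1\le0.8$.
\end{lemma}
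\begin{proof}
Suppose $u$ is such a minimizer. It is not flat, since its direction would be $\pm e_1$. So $u\ge0$ by Proposition~\ref{cones}. The set $F\cap S^2$ stays away from the edge. By reflection across the faces and the interior theory, $F\setminus\{0\}$ is smooth up to the faces, and its normal $\mathbf n=\nabla u$ is close to $e$. Thus $\partial_1u>0$ on $F\setminus\{0\}$.

Regard $\partial_1u$ and $|\nabla u|^2$ as functions on $\{u>0\}\cap S^2$. They are bounded, respectively harmonic and subharmonic, and have zero Neumann data on the faces. The point $e_1$ is a removable singularity for both. The maximum principle gives $|\nabla u|\le1$, so $u_{\mathbf{nn}}\le0$ on $F$.

Since $|\nabla u|=1$ on $F$, we have $\partial_{\mathbf n}\partial_1u=u_{\mathbf{nn}}\,\partial_1u$ there. The total flux of $\partial_1u$ vanishes, so $u_{\mathbf{nn}}=0$ on $F$. By the Hopf lemma, $|\nabla u|\equiv1$ in $\{u>0\}$. Hence $u=(x\cdot e')^+$ with $e'$ close to $e$. The Neumann condition on the two faces forces $e'=e_1$, a contradiction.
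\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Let $\mathcal X$ be the compact metric space of convex functions $f$ on $\R^2$ with $f(0)=0$ and Lipschitz constant at most $1/100$, with the topology of locally uniform convergence. Let $\Omega_f$ be the epigraph of $f$. The $C^1$ functions form a dense $G_\delta$ in $\mathcal X$.

Let $m\in\mathbb N$, and let $e$ belong to a fixed countable dense subset of $S^2$. Define $\mathcal B_{m,e}$ to be the set of $f$ for which there are $x\in\overline{B_m}$ and an $m$-Lipschitz minimizer in $\Omega_f\cap B_{3/m}(x)$ with the following properties: $x\in\Gamma$, and \eqref{flat} holds with $\eps_1$ and $e$ at every point of $\Gamma\cap B_{1/m}(x)$ and every scale $r\le1/m$.

\textbf{Claim.} $\mathcal B_{m,e}$ is nowhere dense.

If this set is nonempty, then $|e_3|\le1/50$. Let $\xi\in\R^2$ be a unit vector making the angle $\pi/4$ with the horizontal part of $e$. The elements of $\mathcal X$ of the form
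\[
f(z)=f_0(z)+\eta\sum_{|i|\le100m(m+1)}\Big|z\cdot\xi^\perp-\frac i{100m}\Big|,\qquad f_0\text{ smooth and convex},\ \eta>0,
\]
are dense. Suppose such an $f$ is a limit of $f_k\in\mathcal B_{m,e}$, with minimizers $u_k$ and points $x_k\to x$.

Consider the line $\{z\cdot\xi^\perp=i/(100m)\}$ nearest to the projection of $x$, and the curve in $\partial\Omega_{f_k}$ lying above it. By flatness at scale $1/m$, this curve contains both a point with $u_k>0$ and a point with $u_k\le0$ in $B_{1/(2m)}(x_k)$. So it contains a contact point $y_k$ between them.

By Lemma~\ref{comp}, a subsequence converges to a minimizer in $\Omega_f$ with a contact point $y$ on an edge. At $y$, \eqref{flat} holds with $\eps_1$ and $e$ at all small scales. The tangent cone at $y$ is a wedge of opening at least $3$. The direction of its edge, suitably oriented, has inner product with $e$ in $[0.6,0.8]$. A blow-up at $y$ contradicts Lemma~\ref{wedge}, which proves the claim.

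By Baire's theorem, some $C^1$ function $f$ lies in no $\mathcal B_{m,e}$. Let $u$ be any minimizer in $\Omega_f$. Every blow-up at a contact point is defined on a half-space, and its even reflection is a homogeneous minimizer on $\R^3$. So it is flat, by \cite{CJK} and Proposition~\ref{cones}(ii).

If $F$ has a tangent plane at $y\in\Gamma$, then all blow-ups at $y$ have the same direction; the sign is constant because the set of blow-ups is connected. Thus $y$ belongs to one of the countably many closed sets
\[
\Gamma_{m,e}=\{y\in\Gamma:\ \eqref{flat}\text{ holds at $y$ with $\eps_1$ and $e$ for all }r\le1/m\}.
\]
If one of these had nonempty interior in $\Gamma$, then $f$ would lie in $\mathcal B_{m',e}$ for large $m'$. So each is nowhere dense in $\Gamma$.
\end{proof}

The statement just proved is not vacuous, since $\Gamma$ is nonempty for any minimizer that takes both signs on $\partial\Omega_f$.

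\end{document}
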